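\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\head}[1]{\medskip\noindent{\bf #1 }\nopagebreak}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Twist operators]{Twist operators and finiteness results for Teichm\"uller curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
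We give a short proof of a theorem of Matheus and Wright: in genus $g\geq 3$, algebraically primitive Teichm\"uller curves are never dense in a component of a stratum, and if $g$ is prime then $\cH(2g-2)$ contains only finitely many of them.

On such a curve, the logarithms of affine multitwists satisfy a polynomial identity of $2\times 2$ matrices. The ergodic theorem shows that this identity fails near a suitable one-cylinder surface. No Hodge theory, degeneration or machine computation is needed.
\end{abstract}

\maketitle

\section{Introduction}

\head{Context.} A Teichm\"uller curve is a closed $GL^+(2,\bR)$--orbit in a stratum of translation surfaces. The degree of its trace field is at most the genus, and the curve is called algebraically primitive when equality holds. Calta and McMullen found infinitely many such curves in $\cH(2)$ \cite{Ca,Mc1}.

In higher genus they are scarce. Algebro-geometric methods give finiteness in $\cH(g-1,g-1)^{hyp}$ \cite{Mo2} and in genus three \cite{BaM,BHM}; see \cite{L1,L2} for recent work on hyperelliptic components. Matheus and Wright \cite{MW} introduced a dynamical approach, based on the work of Eskin, Mirzakhani and Mohammadi \cite{EM,EMM}. Finiteness in every genus $g\geq3$ was later obtained, with heavier machinery, by Eskin, Filip and Wright \cite{EFW} and by Hamenst\"adt \cite{Ham}.

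\head{Statement of results.} We give a new proof of the main theorem of \cite{MW}.

\begin{thm}[Matheus--Wright]\label{T:main}
Let $g\geq 3$.
\begin{enumerate}
\item In each connected component of each genus $g$ stratum, the union of the algebraically primitive Teichm\"uller curves fails to be dense.
\item If $g$ is prime, the number of algebraically primitive Teichm\"uller curves in $\cH(2g-2)$ is finite.
\end{enumerate}
\end{thm}

Suppose that in some direction $M=(X,\omega)$ decomposes into cylinders, with core curves $\gamma_i$ and moduli $m_i$ (height over circumference). The \emph{twist operator} of this periodic direction is the endomorphism
$$N(x)=\sum_i m_i\ip{\gamma_i}{x}\gamma_i$$
of $H_1(X,\bR)$, where $\ip{\cdot}{\cdot}$ is the intersection form.

\begin{thm}\label{T:identity}
Let $N_1,N_2,N_3$ be the twist operators of three periodic directions of a surface on an algebraically primitive Teichm\"uller curve. Then $N_1N_2+N_2N_1$ commutes with $N_3$.
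\end{thm}

This identity passes to limits, and some limits of twist operators are easy to compute. Let $H_1^\perp(M)\subset H_1(X,\bR)$ be the symplectic subspace of classes on which $\omega$ vanishes. The \emph{reduced class} of a cylinder is the symplectic projection of its core curve to $H_1^\perp(M)$. Call a cylinder \emph{co-ergodic} if the straight line flow in its direction is ergodic, with respect to area, on the complement of the cylinder.

\begin{thm}\label{T:limit}
Let $C$ be a co-ergodic cylinder on $M$ with reduced class $v$. Suppose that $M_n\to M$ in a stratum and that each $M_n$ lies on a Teichm\"uller curve. For large $n$, let $N_n$ be the twist operator of $M_n$ in the direction of the cylinder that continues $C$. Then a subsequence of the $N_n$ converges to an operator $N$ such that, for some $c>0$,
$$N(x)=c\ip{v}{x}v\qquad\text{for all }x\in H_1^\perp(M).$$
\end{thm}

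\begin{thm}\label{T:three}
Each connected component of each stratum in genus $g\geq3$ contains a surface with three co-ergodic cylinders whose reduced classes $v_1,v_2,v_3$ are linearly independent and satisfy $\ip{v_i}{v_j}\neq0$ for $i\neq j$.
\end{thm}

These three results give non-density. The passage to finiteness is due to Wright \cite{W}, in the following form. We include a direct proof, whose only deep input is the theorem of Eskin, Mirzakhani and Mohammadi (Theorem \ref{T:EMM}).

\begin{thm}[Wright]\label{T:prime}
Let $g$ be prime, and let $\cZ$ be the closure of the union of the algebraically primitive Teichm\"uller curves in $\cH(2g-2)$. If $\cZ$ contains no connected component of the stratum, then it is a finite union of Teichm\"uller curves.
\end{thm}

\begin{proof}[Proof of Theorem \ref{T:main} using Theorems \ref{T:identity}--\ref{T:prime}]
Fix a component, and let $M$ be the surface given by Theorem \ref{T:three}. Suppose $M$ is a limit of surfaces on algebraically primitive Teichm\"uller curves. Applying Theorem \ref{T:limit} to the three cylinders in turn, we obtain operators
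$$N_i(x)=c_i\ip{v_i}{x}v_i,\qquad c_i>0,\quad i=1,2,3,$$
on $H_1^\perp(M)$. By Theorem \ref{T:identity}, $S=N_1N_2+N_2N_1$ commutes with $N_3$. But
$$N_3Sv_1=-c_1c_2c_3\ip{v_1}{v_2}^2\ip{v_3}{v_1}\,v_3$$
is a nonzero multiple of $v_3$, while $SN_3v_1\in\spn(v_1,v_2)$. This contradiction proves (1). Part (2) follows from (1) and Theorem \ref{T:prime}.
\end{proof}

\head{More on the proofs.} The plan is that of \cite{MW}: find a closed condition that holds on algebraically primitive curves, violate it at one surface in each component, and apply \cite{EMM}. The condition in \cite{MW} comes from M\"oller's splitting of the variation of Hodge structure \cite{Mo1}. It is violated by computing the Zariski closures of two explicit groups in genus three, each generated by three multitwists. Other components are then reached by induction, using the surgeries of \cite{KZ} and limits in the Deligne--Mumford compactification.

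Here the condition is Theorem \ref{T:identity}, which is linear algebra, and a single construction violates it in all components. Theorem \ref{T:limit} is what replaces Hodge theory. It follows from the Cauchy--Schwarz inequality and the ergodic theorem. Our proof of Theorem \ref{T:prime} keeps Wright's idea that a field of prime degree has no intermediate subfields, but it is local, and it avoids the closing lemma and the semisimplicity theorem used in \cite{W}. We do not recover the stronger results of \cite{EFW,Ham}.

\head{References.} Twist operators are, up to scale, the logarithms of the multitwists of Thurston and Veech \cite{V2}. Theorem \ref{T:identity} comes from the classical Wagner--Hall identity for $2\times2$ matrices. The semicontinuity argument for Theorem \ref{T:limit} is of the kind used to show that ergodicity is a $G_\delta$ condition; see \cite{Hal}. Limits of cylinder decompositions on a fixed Teichm\"uller curve are studied by McMullen \cite{Mc3}.

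\head{Organization.} Section \ref{S:defs} fixes notation and states the results we quote. Theorems \ref{T:identity} and \ref{T:limit} are proved in Section \ref{S:twist}, Theorem \ref{T:three} in Section \ref{S:one}, and Theorem \ref{T:prime} in Section \ref{S:prime}.

\section{Definitions}\label{S:defs}

\subsection{Translation surfaces}
We write $M=(X,\omega)$ for a translation surface and $\Sigma$ for the set of zeros of $\omega$. There are no marked points. We do not normalize the area, which makes no difference to Theorem \ref{T:main}. Integration of $\omega$ defines
$$\hol:H_1(X,\bR)\to\bC=\bR^2,$$
with kernel $H_1^\perp(M)$. Let $\Aff(M)$ be the group of orientation preserving affine automorphisms of $M$, and $SL(M)$ the group of their derivatives. For $\phi\in\Aff(M)$ we have $\hol\circ\,\phi_*=D\phi\circ\hol$.

We will use two classical facts.

\begin{thm}[\cite{KZ}; see also \cite{Z}]\label{T:onecyl}
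Each connected component of each stratum contains a surface whose horizontal direction is periodic with exactly one cylinder.
\end{thm}

\begin{thm}[Masur \cite{Ma}, Veech \cite{V1}]\label{T:MV}
For an irreducible permutation and almost every vector of lengths, the corresponding interval exchange is ergodic for Lebesgue measure.
\end{thm}

\subsection{Teichm\"uller curves}\label{SS:curves}
Suppose $M$ lies on a Teichm\"uller curve. Then $SL(M)$ is a non-uniform lattice in $SL(2,\bR)$, and the direction of any cylinder is periodic, with cylinders of commensurable moduli \cite{SW,V2}. The trace field $K\subset\bR$ is the field generated by the traces of $SL(M)$. It has degree at most $g$, and it is generated by the trace of any one hyperbolic element of $SL(M)$ \cite{KS,Mc2}. We call $M$ algebraically primitive if $[K:\bQ]=g$.

\begin{lem}\label{L:inj}
If $M$ is algebraically primitive, then $\hol$ maps $H_1(X,\bQ)$ isomorphically onto a two dimensional $K$--vector space in $\bR^2$.
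\end{lem}

\begin{proof}
The image is stable under each $A\in SL(M)$, hence under the scalar $A+A^{-1}=\tr A$. So it is a $K$--vector space. It spans $\bR^2$ over $\bR$, so its dimension is at least $2$ over $K$, and at least $2g$ over $\bQ$. Since $\dim H_1(X,\bQ)=2g$, equality holds and $\hol$ is injective on $H_1(X,\bQ)$.
\end{proof}

\subsection{Affine invariant submanifolds}
The class $[\omega]\in H^1(X,\Sigma;\bC)$ gives local coordinates, called period coordinates, on a stratum of marked surfaces. An affine invariant submanifold is a properly immersed connected suborbifold of a stratum whose local branches are, in these coordinates, open subsets of subspaces $T_\bC=T\otimes\bC$ with $T\subset H^1(X,\Sigma;\bR)$.

\begin{thm}[Eskin--Mirzakhani--Mohammadi {\cite[Theorem 2.2]{EMM}}]\label{T:EMM}
If a subset of a stratum is closed and $GL^+(2,\bR)$--invariant, then it is the union of finitely many affine invariant submanifolds.
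\end{thm}

This theorem is used only in Section \ref{S:prime}.

\section{Twist operators and their limits}\label{S:twist}

\subsection{The identity}
Let $N$ be the twist operator of a periodic direction with unit vector $u$, and let $h_i$ be the heights of the cylinders. Then $m_i\hol(\gamma_i)=h_iu$. Also $\sum_i h_i\ip{\gamma_i}{x}=\det(u,\hol x)$, since both sides measure the displacement of $x$ perpendicular to $u$. Hence
\begin{equation}\label{E:hol}
\hol(Nx)=\det(u,\hol x)\,u.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:identity}]
By \eqref{E:hol}, $\hol\circ N_i=A_i\circ\hol$ for traceless $2\times2$ matrices $A_i$. The square of a traceless $2\times2$ matrix is scalar, so
$$A_1A_2+A_2A_1=(A_1+A_2)^2-A_1^2-A_2^2$$
is scalar. Therefore the commutator $F=[N_1N_2+N_2N_1,N_3]$ satisfies $\hol\circ F=0$.

Parallel cylinders have commensurable moduli, so after rescaling each $N_i$ we may assume that it preserves $H_1(X,\bQ)$. Then so does $F$, and Lemma \ref{L:inj} gives $F=0$.
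\end{proof}

\subsection{Ergodic averages}
Fix a surface $M$ and a direction. Let $V$ be the unit vector field on $X\setminus\Sigma$ in this direction, and let $\varphi_t$ be its flow, which is defined almost everywhere and preserves the area $dA$. Given $x\in H_1(X,\bR)$, choose a smooth closed $1$--form $\alpha$, vanishing near $\Sigma$, with $\int_\delta\alpha=\ip{\delta}{x}$ for all cycles $\delta$. For $L>0$ set
$$f=\alpha(V),\qquad f^L=\frac1L\int_0^L f\circ\varphi_t\,dt.$$

\begin{lem}\label{L:upper}
If the direction is periodic, with twist operator $N$, then $\ip{Nx}{x}\leq\int_X(f^L)^2\,dA$ for every $L>0$.
\end{lem}

\begin{proof}
Let $\ell_i$ be the circumference of the $i$-th cylinder, so that its area is $m_i\ell_i^2$. On each closed orbit in this cylinder, both $f$ and $f^L$ have mean $\ip{\gamma_i}{x}/\ell_i$. By Cauchy--Schwarz, the integral of $(f^L)^2$ over the cylinder is at least $m_i\ip{\gamma_i}{x}^2$. These numbers add up to $\ip{Nx}{x}$.
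\end{proof}

\begin{lem}\label{L:zero}
Suppose the direction is that of a co-ergodic cylinder $C$ with core curve $\gamma$. If $x\in H_1^\perp(M)$ and $\ip{\gamma}{x}=0$, then $f^L\to0$ in $L^2$ as $L\to\infty$.
\end{lem}

\begin{proof}
Rotate so that $C$ is horizontal. Then
$$\int_X f\,dA=\int_X\alpha\wedge\Im\omega=\pm\Im\hol(x)=0.$$
Since $\ip{\gamma}{x}=0$, the function $f$ has mean zero on each closed orbit in $C$. So it also has mean zero on the complement of $C$, where the flow is ergodic. The mean ergodic theorem gives the result.
\end{proof}

\subsection{Limits}
We use the standard description of the surfaces near $M$. Represent a basis of $H^1(X,\Sigma;\bC)$ by smooth closed forms with compact support in $X\setminus\Sigma$. Adding small linear combinations of them to $\omega$ produces a neighborhood of $M$ in the stratum. So if $M_n\to M$, we may assume that $M_n$ is given by a closed form $\omega_n$ on the same smooth surface $X$, with $\omega_n=\omega$ near $\Sigma$ and $\omega_n\to\omega$ smoothly. This also identifies the homology groups.

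\begin{proof}[Proof of Theorem \ref{T:limit}]
Let $\gamma$ be the core curve of $C$. For large $n$, the cylinder persists on $M_n$ with the same core class and with modulus at least some fixed $m>0$. Its direction is periodic on $M_n$ and tends to the direction of $C$.

Given $x$, choose $\alpha$ as above. Define $V,f,f^L$ on $M$ and $V_n,f_n,f_n^L$ on $M_n$, using the directions of these cylinders and the same form $\alpha$. The $V_n$ converge smoothly to $V$ on compact subsets of $X\setminus\Sigma$, the $f_n$ converge uniformly to $f$, and $dA_n/dA\to1$ uniformly. For fixed $L$, it follows that $f_n^L\to f^L$ at each point whose $V$--orbit segment of length $L$ avoids $\Sigma$, and hence almost everywhere. Lemma \ref{L:upper} and bounded convergence give
\begin{equation}\label{E:squeeze}
m\ip{\gamma}{x}^2\leq\ip{N_nx}{x}\leq\int_X(f_n^L)^2\,dA_n\xrightarrow[n\to\infty]{}\int_X(f^L)^2\,dA.
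\end{equation}
The bilinear forms $\ip{N_nx}{y}$ are symmetric, so \eqref{E:squeeze} shows that the $N_n$ are bounded. Let $N$ be a subsequential limit. Equation \eqref{E:hol} passes to the limit, so $N$ preserves $H_1^\perp(M)$.

Now consider the quadratic form $Q(x)=\ip{Nx}{x}$ on $H_1^\perp(M)$, where $\ip{\gamma}{x}=\ip{v}{x}$. By \eqref{E:squeeze}, $Q(x)\geq m\ip{v}{x}^2$. By \eqref{E:squeeze} and Lemma \ref{L:zero}, letting $L\to\infty$, we have $Q(x)=0$ whenever $\ip{v}{x}=0$. A positive semidefinite form that vanishes on the kernel of a linear functional is a multiple of the square of that functional. So $Q(x)=c\ip{v}{x}^2$ with $c>0$. Polarizing, and using that the intersection form is nondegenerate on $H_1^\perp(M)$, we get $Nx=c\ip{v}{x}v$.
\end{proof}

\section{One-cylinder surfaces}\label{S:one}

In this section we prove Theorem \ref{T:three}. Fix a component $\cH$ in genus $g\geq3$, and a surface in $\cH$ with one horizontal cylinder (Theorem \ref{T:onecyl}). Let $E$ be the set of its horizontal saddle connections, which we call letters. Each letter appears once on the top and once on the bottom of the cylinder, so $E$ has two cyclic orders. They satisfy:
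\begin{equation}\label{E:star}
\text{no letter has the same successor in both orders.}
\end{equation}
Otherwise the endpoint between the letter and its successor would have cone angle $2\pi$.

\subsection{Good letters}
Call a letter $j$ \emph{bad} if $E\setminus\{j\}$ is the disjoint union of nonempty sets $B,B'$ such that both cyclic orders list first $j$, then the letters of $B$, then those of $B'$. Otherwise call $j$ \emph{good}. Thus $j$ is good exactly when the two linear orders on $E\setminus\{j\}$, read starting after $j$, form an irreducible permutation.

A \emph{block} is a proper subset of $E$, with at least two letters, that is an interval in both cyclic orders. By \eqref{E:star}, the sets $B,B'$ above are blocks. Also by \eqref{E:star}, each block contains an \emph{inverted pair}, that is, two letters which occur in it in opposite orders on the top and on the bottom.

\begin{lem}\label{L:minimal}
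If a block $A$ is minimal under inclusion, then all its letters are good.
\end{lem}

\begin{proof}
Suppose $j\in A$ is bad, with blocks $B,B'$. By minimality, $A$ contains neither $B$ nor $B'$. So in each order, $A$ consists of a final part of $B'$, then $j$, then an initial part of $B$. One of $A\cap B$ and $A\cap B'$ is nonempty. It is an interval in both orders and is smaller than $A$, so it is a single letter. This letter is next to $j$, on the same side in both orders, which contradicts \eqref{E:star}.
\end{proof}

\subsection{The surfaces $M_\lambda$}
Fix a letter $0\in E$, chosen to be bad if there is a bad letter. Let $\lambda=(\lambda_j)_{j\in E}$ be positive numbers with sum $1$. Divide the top and bottom of the unit square into segments of lengths $\lambda_j$ according to the two orders, starting both with the letter $0$. Glue segments with the same letter, and glue the two vertical sides. The resulting surface $M_\lambda$ is obtained from the original one by continuously changing the lengths, height and twist, so it lies in $\cH$.

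The parallelogram spanned by the two copies of $j$ closes up to a cylinder $C_j$. Let $\gamma_j$ be its core curve, oriented upwards, and write $\hol(\gamma_j)=(w_j,1)$. Let $\sigma$ be the horizontal core curve, oriented to the right. The classes $\sigma$ and $\gamma_j$ span $H_1(X,\bR)$: in $H_1(X\setminus\Sigma)$ they are dual, up to sign, to the basis of $H_1(X,\Sigma)$ formed by the vertical side and the letters.

We have $\ip{\sigma}{\gamma_j}=1$. The number $\ip{\gamma_j}{\gamma_k}$ is $1$ if $k$ is to the left of $j$ on the top and to its right on the bottom, $-1$ in the opposite case, and $0$ if the pair is not inverted. Consequently $w_j=\sum_k\ip{\gamma_j}{\gamma_k}\lambda_k$. Setting $\rho=\sum_k\lambda_k\gamma_k$, we obtain
$$\hol(x)=\big(\ip{x}{\rho},\ip{\sigma}{x}\big),$$
since this holds for $x=\sigma$ and for $x=\gamma_j$. So $H_1^\perp(M_\lambda)$ is the symplectic complement of $\spn(\sigma,\rho)$, and the reduced classes $v_j$ of the $C_j$ satisfy
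\begin{equation}\label{E:v}
v_j=\gamma_j-w_j\sigma-\rho,\qquad \ip{v_j}{v_k}=\ip{\gamma_j}{\gamma_k}-w_j+w_k.
\end{equation}

\begin{lem}\label{L:abc}
There are good letters $a,b,c$ such that $\sigma,\gamma_a,\gamma_b,\gamma_c$ are linearly independent.
\end{lem}

\begin{proof}
If every letter is good, this holds because $\sigma$ and the $\gamma_j$ span a space of dimension $2g\geq6$. Otherwise $0$ is bad, with blocks $B,B'$. Each of them contains a minimal block. By Lemma \ref{L:minimal}, there are inverted pairs of good letters $a,b\in B$ and $c,d\in B'$. No other pair among $0,a,b,c,d$ is inverted. Intersecting a linear relation among $\sigma,\gamma_a,\gamma_b,\gamma_c$ with $\gamma_0,\gamma_d,\gamma_a,\gamma_b$ in turn shows that all its coefficients vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:three}]
Take $a,b,c$ from Lemma \ref{L:abc}. We show that the cylinders $C_a,C_b,C_c$ on $M_\lambda$ have the required properties for almost every $\lambda$.

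Let $j\in\{a,b,c\}$. Removing $C_j$ from the horizontal cylinder leaves a parallelogram, whose top and bottom list $E\setminus\{j\}$ starting after $j$. On it, the flow in the direction of $C_j$ is the constant time suspension of an interval exchange with lengths $(\lambda_k)_{k\neq j}$. The permutation is irreducible because $j$ is good. By Theorem \ref{T:MV}, $C_j$ is co-ergodic for almost every $\lambda$.

The space $W=\spn(\sigma,\gamma_a,\gamma_b,\gamma_c)$ has dimension $4<2g$, so some $\gamma_k$ lies outside it. Hence $\rho\notin W$ for almost every $\lambda$. Then $\sigma,\rho,\gamma_a,\gamma_b,\gamma_c$ are linearly independent, and by \eqref{E:v} so are $v_a,v_b,v_c$.

Finally, suppose $\ip{v_j}{v_k}=0$ for distinct $j,k\in\{a,b,c\}$. By \eqref{E:v}, $w_j-w_k\in\bZ$. The flow in the direction of $C_j$ then carries the bottom copy of $k$ exactly onto its top copy. This gives an open set of closed orbits outside $C_j$, which is impossible when $C_j$ is co-ergodic.
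\end{proof}

\section{Prime genus}\label{S:prime}

In this section we prove Theorem \ref{T:prime}. For a subspace $T\subset H^1(X,\bR)$, let $R(T)$ be the algebra of endomorphisms of $H_1(X,\bQ)$ whose transposes preserve $T$. Let $D(T)$ be the centralizer of $R(T)$ in $\End_\bQ H_1(X,\bQ)$. Neither algebra depends on a translation structure.

If $M$ is algebraically primitive, Lemma \ref{L:inj} gives an action of its trace field $K$ on $H_1(X,\bQ)$, characterized by $\hol(kx)=k\hol(x)$. The group $\Aff(M)$ acts $K$--linearly.

\begin{prop}\label{P:field}
Let $M$ be algebraically primitive of prime genus. Let $T$ be a nonzero proper subspace of $H^1(X,\bR)$ that is invariant under a finite index subgroup of $\Aff(M)$. Then $D(T)=K$ as subalgebras of $\End_\bQ H_1(X,\bQ)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:prime} using Proposition \ref{P:field}]
On the minimal stratum, period coordinates take values in $H^1(X,\bC)$. By Theorem \ref{T:EMM}, each point of $\cZ$ has a coordinate neighborhood $U$ in which
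$$\cZ\cap U=U\cap\bigcup_{T\in\cT}T_\bC,$$
where $\cT$ is a finite set of nonzero subspaces of $H^1(X,\bR)$, none containing another. Each $T$ is proper, because an affine invariant submanifold of full dimension is open and closed, and $\cZ$ contains no component of the stratum.

Let $M=(X,\omega)\in U$ be algebraically primitive, and let $\phi\in\Aff(M)$. The set $\cZ$ is invariant under $GL^+(2,\bR)$ and under changes of marking. So the linear map $\phi^*\otimes(D\phi)^{-1}$ of $H^1(X,\bR)\otimes\bR^2$, which fixes $[\omega]$, preserves the germ of $\cZ$ at $[\omega]$. It therefore permutes the maximal linear pieces of this germ. In other words, $\phi^*$ permutes those $T\in\cT$ with $[\omega]\in T_\bC$.

Proposition \ref{P:field} thus applies to any such $T$. It shows that $D(T)$ is a field of degree $g$, and that $[\omega]$ lies in one of the $g$ eigenspaces of $D(T)$ in $H^1(X,\bC)$. These eigenspaces are two dimensional and depend only on $T$. So the algebraically primitive points of $U$ lie in a finite union of two dimensional complex subspaces, and hence so does their closure $\cZ\cap U$.

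It follows that each of the finitely many affine invariant submanifolds making up $\cZ$ has complex dimension two. The $GL^+(2,\bR)$--orbits are open in such a submanifold, so by connectedness it is a single closed orbit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:field}]
Let $\Gamma\subset\Aff(M)$ be the finite index subgroup, so that $\phi_*\in R(T)$ for all $\phi\in\Gamma$. The derivatives of $\Gamma$ form a non-uniform lattice. If $\phi\in\Gamma$ has hyperbolic derivative, then $\phi_*+\phi_*^{-1}$ is multiplication by $\tr D\phi$, which generates $K$ (Section \ref{SS:curves}). So $K\subset R(T)$.

The lattice also contains two nontrivial unipotent elements with different fixed lines. Subtracting the identity gives two nonzero $K$--linear nilpotent elements of $R(T)$ with different kernels. In a $K$--basis taken from these kernels they are multiples of the two off-diagonal matrix units. Hence
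$$R(T)\supset\End_K H_1(X,\bQ)\cong M_2(K).$$

So $R(T)$ acts irreducibly on $H_1(X,\bQ)$, and $D(T)$ is a subfield of $K$. As $[K:\bQ]$ is prime, $D(T)$ is $\bQ$ or $K$. If it were $\bQ$, the Jacobson density theorem would give $R(T)=\End_\bQ H_1(X,\bQ)$. Then $T$ would be invariant under every endomorphism of $H^1(X,\bR)$, which is impossible for a nonzero proper subspace.
\end{proof}

\begin{thebibliography}{EMM}

\bibitem[BHM]{BHM} M.~Bainbridge, P.~Habegger and M.~M\"oller, \emph{Teichm\"uller curves in genus three and just likely intersections in $\mathbf{G}_m^n\times\mathbf{G}_a^n$}, Publ. Math. IH\'ES \textbf{124} (2016), 1--98.

\bibitem[BaM]{BaM} M.~Bainbridge and M.~M\"oller, \emph{The Deligne--Mumford compactification of the real multiplication locus and Teichm\"uller curves in genus 3}, Acta Math. \textbf{208} (2012), 1--92.

\bibitem[Ca]{Ca} K.~Calta, \emph{Veech surfaces and complete periodicity in genus two}, J. Amer. Math. Soc. \textbf{17} (2004), 871--908.

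\bibitem[EFW]{EFW} A.~Eskin, S.~Filip and A.~Wright, \emph{The algebraic hull of the Kontsevich--Zorich cocycle}, Ann. of Math. \textbf{188} (2018), 281--313.

\bibitem[EM]{EM} A.~Eskin and M.~Mirzakhani, \emph{Invariant and stationary measures for the $SL(2,\bR)$ action on moduli space}, Publ. Math. IH\'ES \textbf{127} (2018), 95--324.

\bibitem[EMM]{EMM} A.~Eskin, M.~Mirzakhani and A.~Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $SL(2,\bR)$ action on moduli space}, Ann. of Math. \textbf{182} (2015), 673--721.

\bibitem[Hal]{Hal} P.~Halmos, \emph{Lectures on ergodic theory}, Mathematical Society of Japan, 1956.

\bibitem[Ham]{Ham} U.~Hamenst\"adt, \emph{Typical and atypical properties of periodic Teichm\"uller geodesics}, arXiv:1409.5978.

\bibitem[KS]{KS} R.~Kenyon and J.~Smillie, \emph{Billiards on rational-angled triangles}, Comment. Math. Helv. \textbf{75} (2000), 65--108.

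\bibitem[KZ]{KZ} M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. \textbf{153} (2003), 631--678.

\bibitem[L1]{L1} M.~Lee, \emph{Complete classification of algebraically primitive Teichm\"uller curves in $\Omega\mathcal{M}_g(g-1,g-1)^{\mathrm{hyp}}$}, arXiv:2609.24587.

\bibitem[L2]{L2} M.~Lee, \emph{Algebraically primitive Teichm\"uller curves in $\Omega\mathcal{M}_g(2g-2)^{\mathrm{hyp}}$}, arXiv:2609.26903.

\bibitem[Ma]{Ma} H.~Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. \textbf{115} (1982), 169--200.

\bibitem[MW]{MW} C.~Matheus and A.~Wright, \emph{Hodge--Teichm\"uller planes and finiteness results for Teichm\"uller curves}, Duke Math. J. \textbf{164} (2015), 1041--1077.

\bibitem[Mc1]{Mc1} C.~McMullen, \emph{Billiards and Teichm\"uller curves on Hilbert modular surfaces}, J. Amer. Math. Soc. \textbf{16} (2003), 857--885.

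\bibitem[Mc2]{Mc2} C.~McMullen, \emph{Teichm\"uller geodesics of infinite complexity}, Acta Math. \textbf{191} (2003), 191--223.

\bibitem[Mc3]{Mc3} C.~McMullen, \emph{Modular symbols for Teichm\"uller curves}, J. Reine Angew. Math. \textbf{777} (2021), 89--125.

\bibitem[Mo1]{Mo1} M.~M\"oller, \emph{Variations of Hodge structures of a Teichm\"uller curve}, J. Amer. Math. Soc. \textbf{19} (2006), 327--344.

\bibitem[Mo2]{Mo2} M.~M\"oller, \emph{Finiteness results for Teichm\"uller curves}, Ann. Inst. Fourier \textbf{58} (2008), 63--83.

\bibitem[SW]{SW} J.~Smillie and B.~Weiss, \emph{Minimal sets for flows on moduli space}, Israel J. Math. \textbf{142} (2004), 249--260.

\bibitem[V1]{V1} W.~Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. \textbf{115} (1982), 201--242.

\bibitem[V2]{V2} W.~Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent. Math. \textbf{97} (1989), 553--583.

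\bibitem[W]{W} A.~Wright, \emph{The field of definition of affine invariant submanifolds of the moduli space of abelian differentials}, Geom. Topol. \textbf{18} (2014), 1323--1341.

\bibitem[Z]{Z} A.~Zorich, \emph{Explicit Jenkins--Strebel representatives of all strata of Abelian and quadratic differentials}, J. Mod. Dyn. \textbf{2} (2008), 139--185.

\end{thebibliography}

\end{document}
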